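\documentclass[a4paper,UKenglish,cleveref]{lipics-v2019}
\usepackage{tabularx}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\problembox}[3]{\begin{center}\framebox[\textwidth]{%
  \begin{tabularx}{0.97\textwidth}{rX}
  \multicolumn{2}{l}{\textsc{#1}}\\[.5ex]
  \textit{Input:} & #2\\ \textit{Task:} & #3
  \end{tabularx}}\end{center}}

\title{Finding Shortest Spanning Closed Trails and Walks in Semicomplete
Multipartite Digraphs Using Nested Barriers}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Shortest Spanning Closed Trails and Walks}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[100]{Theory of computation~Graph algorithms analysis}
\keywords{semicomplete multipartite digraph, Eulerian subdigraph,
traveling salesperson, matching}
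\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
  Semicomplete multipartite digraphs are a common generalization of
  tournaments and bipartite tournaments. Polynomial-time algorithms are known
  that decide whether such a digraph has a Hamiltonian cycle, and whether it
  has a spanning closed trail. To our knowledge, none was known for finding a
  \emph{shortest} spanning closed trail or walk.

  We give a randomized polynomial-time algorithm with one-sided error for both
  problems. It also handles arbitrary positive arc capacities and polynomially
  bounded vertex weights. We replace connectivity by polynomially many
  constraints, which we call barriers. The barriers that a single solution
  violates are always nested. This lets us enforce all of them in a matching
  problem with only polynomially many determinants.
\end{abstract}

\section{Introduction}
\label{sec:intro}
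A digraph is \emph{semicomplete multipartite} if its vertices can be split into
\emph{parts} such that two vertices are adjacent exactly if they lie in
different parts. These digraphs are a central test case for the tractability of
tour problems. With two parts, a Hamiltonian cycle exists if and only if the
digraph is strong and can be covered by disjoint
cycles~\cite{Gutin84,HM89}, so a matching algorithm suffices. With more parts
this criterion fails. Building on a structure theorem of Yeo~\cite{Yeo97},
Bang-Jensen, Gutin, and Yeo~\cite{BGY98} nevertheless obtained a
polynomial-time algorithm.

If there is no Hamiltonian cycle, it is natural to ask how close one can get.
In \textsc{Smallest Spanning Eulerian Subdigraph}, we seek a shortest closed
\emph{trail} through all vertices: vertices may be repeated, but arcs may not.
In \textsc{Shortest Spanning Closed Walk}, arcs may be repeated as well. This
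is the unweighted, or graphic, asymmetric traveling salesperson problem.
Bang-Jensen and Maddaloni~\cite{BM15} characterized the semicomplete
multipartite digraphs that have a spanning closed trail, but their
characterization does not determine its minimum length. A walk with $n+k$ arcs
can be found by guessing the $k$ repeated visits and applying~\cite{BGY98},
which takes time $n^{k+O(1)}$. To our knowledge, the complexity of both
problems on this class has remained open.

\subparagraph*{Why connectivity is not free.}
Without the connectivity requirement, both problems are flow problems. This
relaxation can be off by a linear amount. Take one part
$Q=\{a_1,\dots,a_t\}$ and singleton parts $u_1,\dots,u_t$. Add the arcs
$a_iu_j$ and $u_ia_j$ for $i\le j$, the arcs $u_{i+1}u_i$, and the arcs
$u_iu_j$ for $j\ge i+2$. This digraph is strong, and the cycles $a_iu_ia_i$
cover it with $2t$ arcs. However, $u_{i+1}u_i$ is the only arc entering
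$\{a_1,u_1,\dots,a_i,u_i\}$. A spanning closed walk thus needs these $t-1$ arcs
in addition to $2t$ arcs at $Q$.

In general, there are many ways to cross each of these cuts, and they compete
for the same vertices. Some vertices can also lie on either side of a cut, so
the relevant cuts need not form a chain.

\subparagraph*{Our results.}
We settle both problems up to the use of randomness. We treat them together by
giving each arc a positive capacity and each vertex a weight, which is paid on
every visit. A \emph{tour} is a spanning closed walk that respects the
capacities.

\begin{theorem}\label{thm:main}
  Given a semicomplete multipartite digraph with $n$ vertices, positive integer
  arc capacities, and non-negative integer vertex weights of total $W$, a
  randomized algorithm finds a tour of minimum cost, or reports that no tour
  exists, in time $(n+W)^{O(1)}$. It errs with probability at most $2^{-n}$ and
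  never returns an infeasible tour.
\end{theorem}

Unit weights with capacities $1$ and $n$, respectively, give the two problems
above.

\begin{corollary}
  On semicomplete multipartite digraphs, \textsc{Smallest Spanning Eulerian
  Subdigraph} and \textsc{Shortest Spanning Closed Walk} can be solved in
  randomized polynomial time. Their decision versions are in $\mathsf{RP}$.
\end{corollary}

Our approach starts from a \emph{factor}, which is a possibly disconnected
solution, and merges its components at no extra cost. If this gets stuck, we
obtain a \emph{barrier}, which is a cut of a special form that \emph{blocks}
the factor. No tour is blocked by a barrier, so we can ask for a new factor
that avoids all barriers found so far. Two theorems make this efficient.

\begin{theorem}\label{thm:sieve}
  Given a set $\cB$ of barriers, a cheapest factor that is blocked by none of
  them can be found by a randomized algorithm in time $(n+W+|\cB|)^{O(1)}$,
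  with error probability at most $2^{-(n+W+|\cB|)}$.
\end{theorem}

\begin{theorem}\label{thm:few}
  Every instance has a set of at most $n^3(n^2W+1)$ barriers such that the
  minimum cost of a tour equals the minimum cost of a factor blocked by none of
  them.
\end{theorem}

\subparagraph*{Related Work.}
Our merging lemmas in \Cref{sec:merge} are versions of Yeo's theorem on cycle
factors~\cite{Yeo97}. The first one uses the multi-insertion technique of
Bang-Jensen, Gutin, and Huang~\cite{BGH96}. We prove the lemmas from scratch,
because our components are closed walks with capacities and must never end up
split.

Sorge et al.~\cite{SBNW12} expressed connectivity in routing problems through
matchings that must meet each of $k$ given edge sets. Gutin, Wahlstr\"om, and
Yeo~\cite{GWY17} and Marx and Pilipczuk~\cite{MP14} gave randomized algorithms
for such matchings, with run time exponential in $k$. We borrow from this line
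of work the idea of cancelling unwanted matchings in a determinant. Our number
of constraints grows with $n$, so we need their nested structure to avoid the
exponential factor.

Bang-Jensen and Yeo~\cite{BY01} found strong spanning subdigraphs with the
fewest arcs in semicomplete bipartite and extended semicomplete digraphs. The
existence of spanning closed trails has also been studied with prescribed arcs
in semicomplete digraphs~\cite{BHY} and in edge-colored
graphs~\cite{BBY,Compatible26}. For general digraphs with vertex weights,
Svensson~\cite{Svensson15} gave a constant-factor approximation of the cheapest
spanning closed walk.

\subparagraph*{Structure of the document.}
\Cref{sec:prelim} defines factors and barriers. \Cref{sec:merge} shows how to
merge components, and \Cref{sec:sieve} proves \Cref{thm:sieve}. In
\Cref{sec:algo}, we bound the number of barriers and prove
\Cref{thm:main,thm:few}. We close with open questions.

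\section{Preliminaries: Factors and Barriers}
\label{sec:prelim}

\subparagraph*{Digraphs.}
Throughout, $D$ is a semicomplete multipartite digraph on a set $V$ of $n\ge2$
vertices. Two vertices may be joined in both directions. We write $u\to v$ if
$uv$ is an arc of $D$. A set $S$ \emph{dominates} $S'$ if $u\to v$ for all
$u\in S$ and $v\in S'$. We assume that $D$ is strong, as there is no tour
otherwise.

\subparagraph*{Factors and Tours.}
A \emph{factor of $S\subseteq V$} is a multiset $F$ of arcs inside $S$ that
uses each arc $e$ at most $\capa(e)$ times, such that every vertex of $S$ has
equal and positive in- and out-degree. Its cost is $c(F)=\sum_{uv\in F}w(u)$,
where $w$ is the weight function. If $S$ is not mentioned, then $S=V$. We treat
copies of an arc in $F$ as distinct arcs. The words \emph{successor} and
\emph{predecessor} refer to arcs of the factor at hand, while \emph{neighbor}
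refers to $D$. Every component of a factor has an Euler tour, so tours
correspond to connected factors. A set $X$ is \emph{closed} in $F$ if it is a
union of components, and $F[X]$ then denotes the factor of $X$ that they form.

\problembox{Minimum Tour}{A semicomplete multipartite digraph $D$, capacities
$\capa(e)\ge 1$, and weights $w\colon V\to\NN$ of total $W$.}{Find a connected
factor of minimum cost.}

Fix one visit of each vertex in a tour. The $n$ walks between consecutive fixed
visits can be shortened to paths. We may therefore cap all capacities at $n$,
after which every factor costs at most $n^2W$.

\subparagraph*{Barriers.}
Let $\emptyset\ne X\subsetneq V$. If $v\to u$ with $v\notin X$ and $u\in X$,
then $v$ is a \emph{sender} and $u$ is a \emph{receiver} of $X$. Let $Q$ be a
part. A factor $F$ \emph{witnesses} $(X,Q)$ if $X$ is the vertex set of a
component of $F$, all successors of senders lie in $Q$, and all predecessors of
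receivers lie in $Q$. A \emph{barrier} is a pair $(X,Q)$ that has a witness.

\begin{observation}\label{obs:barrier}
  Let $(X,Q)$ be a barrier, $A=X\cap Q$, and $B=Q\setminus X$. Then $A$ and $B$
  are non-empty, and no sender or receiver of $X$ lies in $Q$. Moreover, $A$
  dominates $V\setminus(X\cup Q)$, and $X\setminus Q$ dominates $B$.
\end{observation}
\begin{proof}
  As $D$ is strong, there are a sender and a receiver. In a witness, every
  sender has a successor in $B$, and every receiver has a predecessor in $A$.
  So they lie outside $Q$. Hence no arc entering $X$ has an end in $Q$, which
  gives the last statement.
\end{proof}

A factor \emph{obeys} $(X,Q)$ if all successors of senders of $X$ lie in $Q$.
It is \emph{blocked} by $(X,Q)$ if it obeys $(X,Q)$ and $X$ is closed in it. No
tour is blocked by a barrier.

\problembox{Unblocked Factor}{An instance of \textsc{Minimum Tour} and a set
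$\cB$ of barriers.}{Find a cheapest factor that is blocked by no member of
$\cB$, if there is one.}

\subparagraph*{Randomized Algorithms.}
Randomness enters only through polynomial identity testing.

\begin{fact}[\cite{Schwartz80,Zippel79}]\label{fact:sz}
  A non-zero polynomial of total degree $\delta$ over a finite field
  $\mathbb F$ vanishes at a uniformly random point with probability at most
  $\delta/|\mathbb F|$.
\end{fact}

\section{Merging the Components of a Factor}
\label{sec:merge}
To \emph{merge} some components of a factor means to replace them by one
connected factor of their union in which every vertex keeps its degree. This
preserves the cost. All proofs in this section are constructive and yield
polynomial-time procedures.

For arcs $e=xy$ and $f=x'y'$ of a factor, write $e\rhd f$ if $x\to y'$. Given
distinct arcs $e_i=x_iy_i$ with $e_1\rhd\dots\rhd e_k\rhd e_1$, their
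\emph{exchange} replaces each $e_i$ by $x_iy_{i+1}$, with indices modulo $k$.
It preserves all degrees. It respects the capacities if the new arcs are
distinct and were unused, and an arc between two components is always unused.
If the $e_i$ lie in $k$ different components, the exchange merges them.

For components $H$ and $K$, a \emph{back arc} is an arc $vu$ of $D$ with $v$ in
$K$ and $u$ in $H$. We write $H\prec_Q K$ if, for every back arc $vu$, all
successors of $v$ and all predecessors of $u$ lie in the part $Q$. We write
$H\prec K$ if this holds for some $Q$.

\begin{observation}\label{obs:prec}
  If $H\prec_Q K$, then no back arc has an end in $Q$, and every vertex of $K$
  has an in-neighbor in $H$. If every vertex of $K$ has an in-neighbor in $H$,
  then $K\not\prec H$.
\end{observation}
\begin{proof}
  If there is no back arc, the first statement holds since $H$ meets two parts.
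  Otherwise it follows as in \Cref{obs:barrier}. In the situation of the second
  statement, $K\prec_Q H$ would put all vertices of $K$ into $Q$.
\end{proof}

\subparagraph*{The Case of Two Components.}

\begin{lemma}\label{lem:two}
  For two components $H$ and $K$, we can merge them or establish that
  $H\prec K$ or $K\prec H$.
\end{lemma}
\begin{proof}
  A \emph{2-exchange} has the form $e\rhd f\rhd e$, and a \emph{4-exchange} has
  the form $e\rhd f\rhd e'\rhd f'\rhd e$, with $e,e'$ in $H$ and $f,f'$ in $K$.
  Either one turns Euler tours of $H$ and $K$ into a single closed walk. If two
  new arcs of a 4-exchange coincide, then there is also a 2-exchange. We may
  thus assume that neither kind exists.

  \smallskip\noindent\emph{Case 1: Every vertex of either component has an
  in-neighbor and an out-neighbor in the other.}
  Call a path of $H$ from $x$ to $y$ \emph{insertable} if $K$ has an arc $vv'$
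  with $v\to x$ and $y\to v'$. The path may be a single vertex. Paths of $K$
  are treated symmetrically.

  Suppose that a cycle $C$ of $H$ can be cut into insertable paths
  $S_1,\dots,S_m$, in this order. Let $S_1$ be insertable at $vv'$, and let $j$
  be maximal such that the last vertex of $S_j$ has an arc to $v'$. Delete
  $vv'$, and put the subpath $S_1\cdots S_j$ of $C$ between $v$ and $v'$. By
  the choice of $j$, no later path was insertable at $vv'$, so we can continue
  with $S_{j+1}$. At the end, delete the arcs of $C$ that lie in no inserted
  subpath. The new arcs are distinct because $C$ is a cycle. The Euler tour of
  $K$ now passes through all vertices of $C$, so the rest of $H$ stays
  attached. This merges $H$ and $K$, and it remains to find such a cycle.

  Let $xy$ be an arc of $H$ such that $x$ is not insertable. Take a shortest
  walk in $K$, with at least one arc, from an in-neighbor of $x$ to an
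  out-neighbor of $x$. Its inner vertices lie in the part of $x$, so it has the
  form $v^-vv^+$. If $v\to y$, then $xy\rhd vv^+\rhd xy$ is a 2-exchange. Hence
  $y\to v$, and the path $xy$ is insertable at $v^-v$.

  If some vertex $z$ of $H$ is insertable, take a cycle of $H$ through $z$.
  Starting after $z$, repeatedly cut off one vertex if it is insertable, and
  two vertices otherwise. This ends exactly at $z$. The same works with $H$ and
  $K$ swapped. So assume that no vertex of either component is insertable, and
  let $C$ be any cycle of $H$. All its arcs are insertable, which suffices if
  $C$ is even. If $C$ is odd, it has consecutive vertices $x,y,z$ with $x$ and
  $z$ in different parts. Choose $v^-v$ for $xy$ as above. We cannot have
  $v\to z$, since $v$ would be insertable at $yz$. Thus $z\to v$, and $xyz$ is
  insertable at $v^-v$. We cut the rest of $C$ into arcs.

  \smallskip\noindent\emph{Case 2: Otherwise.}
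  Swapping $H$ and $K$ preserves the statement, and so does reversing all arcs.
  We may therefore assume that some vertex of $H$ is \emph{free}, meaning that
  it has no in-neighbor in $K$. A free vertex has arcs to all vertices of $K$
  outside its part. As there is no 2-exchange, the following holds.
  \begin{quote}
    $(*)$ If $xy$ is an arc of $H$ with $x$ free, and $vy$ is a back arc, then
    all successors of $v$ lie in the part of $x$.
  \end{quote}

  We show that every arc of $H$ has a free end. Otherwise, an Euler tour of $H$
  contains consecutive vertices $x,y,z$ of which only $x$ is free. Let $Q$ be
  the part of $x$. Choose back arcs $vy$ and $tz$, and arcs $vv'$ and $tt'$ of
  $K$. By $(*)$, we have $v'\in Q$, and no in-neighbor of $y$ in $K$ lies in
  $Q$. Hence $y\to v'$. We do not have $y\to t'$, since $yz\rhd tt'\rhd yz$
  would be a 2-exchange. So $t'$ is in the part of $y$ or is an in-neighbor of
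  $y$. In both cases $t'\notin Q$, so $x\to t'$ and $tt'\neq vv'$. Now
  $xy\rhd tt'\rhd yz\rhd vv'\rhd xy$ is a 4-exchange, a contradiction.

  Consequently, for each back arc $vy$, all predecessors of $y$ are free. By
  $(*)$, they lie in one part together with all successors of $v$. Suppose that
  two back arcs $v_1y_1$ and $v_2y_2$ give different parts. Choose arcs
  $x_iy_i$ of $H$ and $v_iv_i'$ of $K$. Then
  $x_1y_1\rhd v_2v_2'\rhd x_2y_2\rhd v_1v_1'\rhd x_1y_1$ is a 4-exchange. So
  all back arcs give the same part, and $H\prec K$.
\end{proof}

\subparagraph*{The Case of Three Components.}
In the next two lemmas, an exchange turns three components into two closed
walks. If these share a vertex, the three components are merged. Otherwise we
show that neither walk precedes the other, so that \Cref{lem:two} merges them.

\begin{lemma}\label{lem:triangle}
  If $H_1\prec H_2\prec H_3\prec H_1$, then we can merge $H_1$, $H_2$, and
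  $H_3$.
\end{lemma}
\begin{proof}
  If there is a back arc from $H_{i+1}$ to $H_i$, let $Q_i=Q_i'$ be the part
  with $H_i\prec_{Q_i}H_{i+1}$. It meets both components. Otherwise, let $Q_i$
  be any part meeting $H_i$, and let $Q_i'$ be any part meeting $H_{i+1}$.

  In $H_i$, choose two arcs such that exactly one has its tail in $Q_i$ and
  exactly one has its head in $Q'_{i-1}$. To do so, first take two arcs that
  satisfy the condition on tails. If they violate the condition on heads, take
  a third arc whose head is of the missing kind, and keep the earlier arc whose
  tail is of the opposite kind to that of the third.

  The two chosen tails in $H_i$ can be matched to the two chosen heads in
  $H_{i+1}$ by arcs of $D$. If there is a back arc, match the tail in $Q_i$ to
  the head outside $Q_i$ and vice versa, using \Cref{obs:prec}. If not, the
  tails lie in different parts and so do the heads. Then one of the two
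  matchings has no pair inside a part, and it consists of arcs from $H_i$ to
  $H_{i+1}$.

  These matchings permute the six chosen arcs along $\rhd$. A cycle of length
  three in this permutation merges the components. Otherwise we have
  $e_1\rhd\dots\rhd e_6\rhd e_1$ with $e_j=x_jy_j$, where $e_j$ and $e_{j+3}$
  lie in the same component. After the exchange, following the old Euler tours
  leads from the new arc $x_jy_{j+1}$ to the new arc $x_{j+4}y_{j+5}$. We
  obtain a closed walk $Z$ with the new arcs of odd index $j$ and a closed walk
  $Z'$ with the others. Suppose that they are disjoint and, by symmetry, that
  $Z\prec_Q Z'$. Then $e_2$ and $e_4$ are back arcs. So the successor $y_3$ of
  $x_2$ and the predecessor $x_3$ of $y_4$ both lie in $Q$. This is impossible,
  as $x_3\to y_3$.
\end{proof}

\begin{lemma}\label{lem:parts}
  Let $H\prec_{Q_1}K_1$ and $H\prec_{Q_2}K_2$ with $Q_1\neq Q_2$, and let both
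  $K_1$ and $K_2$ have a back arc to $H$. Then we can merge $H$, $K_1$, and
  $K_2$.
\end{lemma}
\begin{proof}
  Choose back arcs $v_iu_i$, arcs $a_iu_i$ of $H$, and arcs $v_ib_i$ of $K_i$.
  Then $a_i,b_i\in Q_i$, and \Cref{obs:prec} gives $a_1\to b_2$ and
  $a_2\to b_1$. The exchange
  $v_1b_1\rhd a_1u_1\rhd v_2b_2\rhd a_2u_2\rhd v_1b_1$ yields the closed walks
  $Z_1=u_1\cdots a_2b_1\cdots v_1u_1$ and $Z_2=u_2\cdots a_1b_2\cdots v_2u_2$.
  Suppose that they are disjoint and, by symmetry, that $Z_1\prec_Q Z_2$. Let
  $t$ be the vertex after $b_1$ on $Z_1$. It lies in $K_1$ and outside $Q_1$,
  so $a_1\to t$ by \Cref{obs:prec}. This arc leads from $Z_2$ to $Z_1$. Hence
  the successor $b_2$ of $a_1$ and the predecessor $b_1$ of $t$ both lie in
  $Q$, which contradicts $Q_1\ne Q_2$.
\end{proof}

\section{Finding Unblocked Factors with Determinants}
\label{sec:sieve}
This section proves \Cref{thm:sieve}. Barriers can cross, and two crossing
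barriers can even be closed in the same factor. Asking a blocked factor also to
obey the barrier rules this out.

\begin{lemma}\label{lem:nested}
  If a factor $F$ is blocked by distinct barriers $(X,Q)$ and $(X',Q')$, then
  $X\subsetneq X'$ or $X'\subsetneq X$.
\end{lemma}
\begin{proof}
  If $X=X'$, then any successor of a sender shows that $Q=Q'$. So suppose that
  $P=X\setminus X'$ and $R=X'\setminus X$ are both non-empty. Both sets are
  closed in $F$. We use \Cref{obs:barrier} throughout.

  Assume first that there is a vertex $b\in R\cap Q$. As $P$ is closed, it
  contains a vertex $p\notin Q$, and $p\to b$. Thus $p$ is a sender and $b$ is
  a receiver of $X'$. In particular $b\notin Q'$, so $Q\neq Q'$. A successor
  $p'$ of $p$ lies in $P\cap Q'$, because $F$ obeys $(X',Q')$. Then
  $p'\in X\setminus Q$, so $p'\to b$. This makes $p'\in Q'$ a sender of $X'$, a
  contradiction.

  Hence $R\cap Q=\emptyset$. If $X\cap X'=\emptyset$, then $X\cap Q$ dominates
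  $X'$, although $X'\cap Q'$ is non-empty and contains no receiver of $X'$. So
  $X\cap X'\neq\emptyset$. A witness of $(X',Q')$ is strongly connected on
  $X'$, so it has an arc from some $r\in R$ to $X\cap X'$. Then $r$ is a sender
  of $X$, and its successors in $F$ lie in $R\cap Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of \Cref{thm:sieve}]
  \emph{Encoding factors.}
  For $S\subseteq V$, build a digraph $\Gamma(S)$ as follows. It has one node
  for each vertex of $S$, and $\capa(e)$ nodes, called copies, for each arc $e$
  inside $S$. Each copy of an arc $uv$ has a loop, an arc from $u$, an arc to
  $v$, and arcs to all copies of arcs that leave $v$. Consider a cover of the
  nodes of $\Gamma(S)$ by disjoint cycles. The copies that are not covered by
  their loops form a factor of $S$. Every factor arises in this way: at each
  vertex $v$, pair the entering arcs with the leaving arcs, and route one pair
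  through the node $v$.

  Give each loop the weight $1$ and each other arc of $\Gamma(V)$ its own
  variable. Multiply the weight of each non-loop arc that leaves a copy of $uv$
  by $\tau^{w(u)}$, where $\tau$ is one more variable. In characteristic two,
  the determinant of the weighted adjacency matrix of $\Gamma(S)$ has one
  monomial for each cycle cover. Different covers have different monomials, and
  the exponent of $\tau$ is the cost of the factor. For disjoint $S$ and $S'$,
  the product of their determinants consists of the monomials of exactly those
  covers of $\Gamma(S\cup S')$ in whose factor $S$ is closed.

  \smallskip\noindent\emph{Removing blocked factors.}
  Add to $\cB$ a dummy $\beta_0$ with set $X=\emptyset$, which every factor
  obeys. For $\beta=(X,Q)\in\cB$ and $S\subseteq V\setminus X$, let
  $Z_\beta(S)$ be the above determinant after deleting all copies of arcs that
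  lead from a sender of $X$ to a vertex outside $Q$. It lists the factors of
  $S$ that obey $\beta$.

  Say that a factor of $V\setminus X$ is \emph{blocked beyond $X$} by
  $\beta'=(X',Q')\in\cB$ if $X\subsetneq X'$, the set $X'\setminus X$ is closed
  in it, and it obeys $\beta'$. Let $G_\beta$ consist of those monomials of
  $Z_\beta(V\setminus X)$ whose factors are not blocked beyond $X$ by any
  member of $\cB$. Then $G_{\beta_0}$ lists exactly the unblocked factors.

  Suppose that a factor of $V\setminus X$ is blocked beyond $X$. Unless $X$ is
  empty, extend it by the component on $X$ of a witness of $\beta$.
  \Cref{lem:nested} shows that the barriers blocking it beyond $X$ have a
  unique largest member. This member is $\beta'$ if and only if the factor is
  the union of a factor of $X'\setminus X$ and a factor of $V\setminus X'$ that
  obeys $\beta'$ and is not blocked beyond $X'$.

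  Every sender of $X$ outside $X'$ is also a sender of $X'$. Call $\beta'$
  \emph{compatible} with $\beta$ if $X\subsetneq X'$ and, in addition, $Q=Q'$
  or there is no such sender. In that case, a factor of $V\setminus X'$ that
  obeys $\beta'$ also obeys $\beta$. If $X\subsetneq X'$ and $\beta'$ is not
  compatible, then no factor of $V\setminus X'$ obeys both. Therefore
  \[
    G_\beta \;=\; Z_\beta(V\setminus X)\;-
    \sum_{\beta'=(X',Q')\text{ compatible with }\beta}
    Z_\beta(X'\setminus X)\cdot G_{\beta'} .
  \]
  Processing the barriers by decreasing size, we can evaluate $G_{\beta_0}$ at
  any point with $O(|\cB|^2)$ determinants of order at most $n+n^3$.

  \smallskip\noindent\emph{Extracting a factor.}
  Substitute random elements of a field $\mathrm{GF}(2^m)$ for the arc
  variables and interpolate in $\tau$, in which the degree is at most $n^2W$.
  By \Cref{fact:sz}, this tests the coefficients of the powers of $\tau$ for
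  being non-zero. The lowest non-zero coefficient gives the minimum cost. Now
  go through the arc variables, and set a variable to zero whenever this
  coefficient stays non-zero, using fresh random values in each test. The
  remaining variables form one of its monomials, and hence give a cheapest
  unblocked factor. There are polynomially many tests, so some
  $m=O(n+W+|\cB|)$ gives the stated error probability.
\end{proof}

\section{An Algorithm for Minimum Tour with Few Barriers}
\label{sec:algo}
An instance may have exponentially many barriers. We show that we only need one
for each value of the following quantity. If $F$ witnesses $(X,Q)$, their
\emph{signature} is
\[
  \bigl(Q,\ |X\cap Q|,\ |X|,\ c(F[X])-w(X)\bigr).
\]
There are at most $n^3(n^2W+1)$ signatures. To \emph{enlarge} a component means
to replace it and at least one other component by a connected factor of their
union, without raising the cost. Unlike merging, this may change degrees.

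\subparagraph*{About Barriers with Equal Signatures.}

\begin{lemma}\label{lem:signature}
  Let $F$ witness $(X,Q)$ and let $F'$ witness $(X',Q)$, with equal signatures
  and $X\ne X'$. Then we can enlarge the component $F[X]$ of $F$ in polynomial
  time.
\end{lemma}

Let $P=X\setminus X'$ and $R=X'\setminus X$. Then $|P|=|R|\ge1$. Let
$A=X\cap Q$ and $B=Q\setminus X$. We prove the lemma with four claims, using
\Cref{obs:barrier} for both barriers.

\begin{claim}\label{clm:between}
  We have $X'\cap Q=A$. Moreover, $A$ dominates $P\cup R$, and $P\cup R$
  dominates~$B$.
\end{claim}
\begin{claimproof}
  As the signatures agree, $X'\cap Q\ne A$ would give vertices $a\in P\cap Q$
  and $a'\in R\cap Q$. Let $s\in X\setminus Q$ be a successor of $a$ in $F$.
  Since $a$ is no sender of $X'$, we have $s\notin X'$. But $s\to a'$ because
  $a'\in B$, so $a'\in Q$ is a receiver of $X'$, a contradiction. Thus $P\cup R$
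  avoids $Q$. Each of its vertices lies inside one of the sets $X,X'$ and
  outside the other, which gives both domination statements.
\end{claimproof}

\begin{claim}\label{clm:senders}
  The set $X$ has at least two senders.
\end{claim}
\begin{claimproof}
  The component $F'[X']$ contains $A$ and $R$, so it has an arc from $R$ to
  $X\cap X'$. Hence $X$ has a sender in $R$. Likewise, $X'$ has a sender in
  $P$. Its successors in $F'$ lie in $B$, so some arc of $F'$ leaves $P$. Then
  some arc of $F'$ also enters $P$. Its tail lies outside $X\cup X'$ and is a
  second sender of $X$.
\end{claimproof}

\begin{claim}\label{clm:once}
  If, in $F$, a sender of $X$ has a successor of in-degree at least two, then
  we can enlarge $F[X]$.
\end{claim}
\begin{claimproof}
  Let $v$ be the sender and $b\in B$ the successor, and let $v,b,t$ be
  consecutive on an Euler tour of their component. Choose $u\in X$ with
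  $v\to u$ and an arc $au$ of $F$. Then $a\in A$ and $t\notin Q$, so $a\to t$.
  Replace $au$, $vb$, and $bt$ by the unused arcs $vu$ and $at$. This joins the
  two Euler tours and drops one visit of $b$, which is still visited elsewhere.
\end{claimproof}

We may now assume that all successors of senders of $X$ have in-degree one in
$F$.

\begin{claim}\label{clm:spare}
  If $F$ has an arc $ry$ with $r\in R$ and $y\notin Q$, then we can enlarge
  $F[X]$.
\end{claim}
\begin{claimproof}
  For a sender $v$ of $X$, choose $u\in X$ with $v\to u$, and arcs $au$ and
  $vb$ of $F$. Then $a\to y$ since $a\in A$, and $r\to b$ by
  \Cref{clm:between}. So $au\rhd ry\rhd vb\rhd au$. We have $r\ne v$ because
  $y\notin Q$, and $vb$ is the only arc of $F$ entering $b$. Hence $rb$ is
  unused, and the exchange respects the capacities.

  If some sender lies outside the component $K$ of $r$, the exchange merges
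  three components. Otherwise, by \Cref{clm:senders}, an Euler tour of $K$ has
  the form $y\cdots v_1b_1\cdots v_2b_2\cdots ry$ with senders $v_1$ and $v_2$.
  The exchange for $v_2b_2$ yields the closed walks
  $Z_1=u\cdots ay\cdots v_2u$ and $Z_2=b_2\cdots rb_2$. If they share a vertex,
  we are done. Otherwise, every vertex of $Z_2$ has an in-neighbor in $X$, so
  $Z_2\not\prec Z_1$ by \Cref{obs:prec}. Furthermore, $r\to b_1$ is an arc from
  $Z_2$ to $Z_1$. The successor $b_2$ of $r$ lies in $Q$, so $Z_1\prec Z_2$
  could only hold for the part $Q$. This is ruled out by $b_1\in Q$. Therefore
  \Cref{lem:two} merges $Z_1$ and $Z_2$.
\end{claimproof}

\begin{proof}[Proof of \Cref{lem:signature}]
  By \Cref{clm:spare}, we may assume that all successors of vertices of $R$ in
  $F$ lie in $B$. Then $F$ has no arc inside $R$, so $F'[X']$ and
  $F[V\setminus X]$ have no arc in common. Moreover, each $r\in R$ has a
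  predecessor in $F$ outside $X\cup X'$. It is thus a receiver of $X'$, and its
  predecessors in $F'$ lie in $A$.

  Take Euler tours of $F'[X']$ and of the components of $F$ that meet $R$. For
  each $r\in R$, mark one visit in the tour of $F'[X']$ and delete the arc
  entering it. Also mark one visit in the tour of its component of $F$ and
  delete the arc leaving it. The first tour falls into $|R|$ walks from $R$ to
  $A$, one starting at each $r$. The other tours fall into $|R|$ walks from $B$
  to $R$, one ending at each $r$. Concatenating them at $R$ gives $|R|$ walks
  from $B$ to $A$. By \Cref{clm:between} and $|P|=|R|$, we can join these into
  one closed walk by putting one vertex of $P$ between each two consecutive
  walks, using each vertex of $P$ once.

  This closed walk respects the capacities. It covers exactly $X$ and the
  components of $F$ that meet $R$, and we put it in their place. The cost
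  changes by
  \[
    c(F'[X'])-w(R)+w(P)-c(F[X])
    =\bigl(c(F'[X'])-w(X')\bigr)-\bigl(c(F[X])-w(X)\bigr)=0. \qedhere
  \]
\end{proof}

\subparagraph*{The Complete Algorithm.}
We keep a list of barriers with witnesses whose signatures are pairwise
different. The list is initially empty. Each round has three steps.

\begin{enumerate}
  \item Use \Cref{thm:sieve} to find a cheapest factor $F_0$ that is blocked by
  no listed barrier. If no such factor is returned, report that there is no
  tour.

  \item Merge components of $F_0$ with \Cref{lem:two,lem:triangle} as long as
  possible. Orient each pair of remaining components according to $\prec$. The
  resulting tournament has no directed triangle, so some component $H$
  satisfies $H\prec K$ for all other components $K$. Let $F$ consist of $H$ and
  the \emph{original} components of $F_0$ outside $H$.

  \item If $F$ is connected, return it. Otherwise, apply \Cref{lem:two} to $H$
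  and each other component, and then \Cref{lem:parts} if it is applicable. If
  this enlarges $H$, repeat Step~3. If not, $F$ witnesses a barrier $(X,Q)$
  with $X=V(H)$. If its signature occurs in the list, enlarge $H$ by
  \Cref{lem:signature} and repeat Step~3. Otherwise, add $(X,Q)$ and $F$ to the
  list and start a new round.
\end{enumerate}

\begin{proof}[Proof of \Cref{thm:main,thm:few}]
  During Step~3, we have $c(F)\le c(F_0)$, the set $V(H)$ is closed in $F_0$,
  and $F$ agrees with $F_0$ outside $H$. By \Cref{obs:prec}, every vertex
  outside $H$ has an in-neighbor in $H$ after Step~2, and this remains true as
  $H$ grows. So \Cref{lem:two} either enlarges $H$ or gives $H\prec K$. If
  \Cref{lem:parts} does not apply either, then one part $Q$ serves for all $K$,
  and $F$ indeed witnesses $(X,Q)$.

  This barrier blocks $F_0$, because $X$ is closed in $F_0$ and all senders of
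  $X$ have the same successors in $F_0$ as in $F$. Hence $(X,Q)$ is not in the
  list. A listed barrier with the same signature thus has a different vertex
  set, as \Cref{lem:signature} requires.

  Step~3 is repeated at most $n$ times per round, and every round but the last
  adds a new signature. So there are at most $n^3(n^2W+1)+1$ rounds, each of
  polynomial time. We check in Step~1 that $F_0$ is an unblocked factor, so
  this bound and the feasibility of the output do not depend on the random
  choices.

  Suppose that Step~1 never errs. No tour is blocked, so $c(F_0)$ is at most
  the cost of every tour, and there is no tour if $F_0$ does not exist. A
  returned tour costs at most $c(F_0)$ and is therefore optimal. The final list
  then proves \Cref{thm:few}. Increasing the field size in Step~1 by a
  polynomial factor brings the total error probability below $2^{-n}$, which
  proves \Cref{thm:main}.
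\end{proof}

\section{Conclusion and Further Work}
We showed that shortest spanning closed trails and walks in semicomplete
multipartite digraphs can be found in randomized polynomial time. Polynomially
many barriers capture connectivity, and the barriers blocking any one factor
are nested.

Our algorithm uses randomness only in \Cref{thm:sieve}, and we do not know how
to remove it. We also do not handle vertex weights encoded in binary. Finally,
Bang-Jensen and Yeo~\cite{BY01} conjectured that a strong spanning subdigraph
with the fewest arcs can be found in polynomial time on this class. We do not
settle that conjecture. There, a solution can use many arcs that leave a set
and none that enters it, so our determinants no longer factor along the cut.

\begin{thebibliography}{99}
\bibitem{BBY} J.~Bang-Jensen, T.~Bellitto, and A.~Yeo.
Supereulerian 2-edge-coloured graphs. arXiv:2004.01955, 2020.

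\bibitem{BGH96} J.~Bang-Jensen, G.~Gutin, and J.~Huang.
A sufficient condition for a semicomplete multipartite digraph to be
Hamiltonian. \emph{Discrete Math.}, 161, 1996.

\bibitem{BGY98} J.~Bang-Jensen, G.~Gutin, and A.~Yeo.
A polynomial algorithm for the Hamiltonian cycle problem in semicomplete
multipartite digraphs. \emph{J. Graph Theory}, 29(2), 1998.

\bibitem{BHY} J.~Bang-Jensen, F.~Havet, and A.~Yeo.
Spanning eulerian subdigraphs in semicomplete digraphs. arXiv:1905.11019, 2019.

\bibitem{BM15} J.~Bang-Jensen and A.~Maddaloni.
Sufficient conditions for a digraph to be supereulerian.
\emph{J. Graph Theory}, 79, 2015.

\bibitem{BY01} J.~Bang-Jensen and A.~Yeo.
The minimum spanning strong subdigraph problem for extended semicomplete
digraphs and semicomplete bipartite digraphs. \emph{J. Algorithms}, 41, 2001.

\bibitem{Compatible26}
Compatible spanning tours in edge-colored completed graphs.
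arXiv:2612.33915, 2026.

\bibitem{Gutin84} G.~Gutin.
A criterion for complete bipartite digraphs to be Hamiltonian.
\emph{Vests\=\i{} Akad. Navuk BSSR Ser. F\=\i z.-Mat. Navuk}, 1, 1984.

\bibitem{GWY17} G.~Gutin, M.~Wahlstr\"om, and A.~Yeo.
Rural postman parameterized by the number of components of required edges.
\emph{J. Comput. Syst. Sci.}, 83, 2017.

\bibitem{HM89} R.~H\"aggkvist and Y.~Manoussakis.
Cycles and paths in bipartite tournaments with spanning configurations.
\emph{Combinatorica}, 9, 1989.

\bibitem{MP14} D.~Marx and M.~Pilipczuk.
Everything you always wanted to know about the parameterized complexity of
Subgraph Isomorphism (but were afraid to ask). In \emph{Proc. STACS}, 2014.

\bibitem{Schwartz80} J.~T.~Schwartz.
Fast probabilistic algorithms for verification of polynomial identities.
\emph{J. ACM}, 27, 1980.

\bibitem{SBNW12} M.~Sorge, R.~van Bevern, R.~Niedermeier, and M.~Weller.
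A new view on Rural Postman based on Eulerian Extension and Matching.
\emph{J. Discrete Algorithms}, 16, 2012.

\bibitem{Svensson15} O.~Svensson.
Approximating ATSP by relaxing connectivity. In \emph{Proc. FOCS}, 2015.

\bibitem{Yeo97} A.~Yeo.
One-diregular subgraphs in semicomplete multipartite digraphs.
\emph{J. Graph Theory}, 24, 1997.

\bibitem{Zippel79} R.~Zippel.
Probabilistic algorithms for sparse polynomials. In \emph{Proc. EUROSAM}, 1979.
\end{thebibliography}
\end{document}
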